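\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[all]{xy}
\usepackage{times}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{recall}[subsubsection]{Recall}
\numberwithin{equation}{subsubsection}

\newcommand{\one}{\mathbf{1}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\SH}{\mathbf{SH}}
\newcommand{\KGL}{\mathbf{KGL}}
\newcommand{\GGL}{\mathbf{GGL}}
\newcommand{\iHom}{\underline{\operatorname{Hom}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Or}{\operatorname{Or}}

\title{Dualizing objects in motivic homotopy categories}
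\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, after inverting the residue characteristics, algebraic $G$-theory is a dualizing $\KGL$-module on every quasi-excellent scheme of finite dimension. On such a scheme the stable motivic homotopy category itself has a dualizing object locally for the Nisnevich topology. If the scheme is excellent and has a dimension function, then modules over motivic cohomology have a canonical dualizing object. No regular base scheme is assumed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsubsection{}
In \cite[Exp.~I]{SGA5} Grothendieck conjectured that the constant \'etale sheaf is dualizing on an excellent regular scheme. Gabber proved this, and he also showed that regular schemes are not needed: every excellent scheme with a dimension function has a canonical dualizing complex, for torsion coefficients of invertible order (\cite[Exp.~XVII]{ILO}). Thus \'etale Borel--Moore homology is intrinsic to the scheme.

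In motivic homotopy theory, Borel--Moore theories and dualizing objects are normally obtained as $f^!\one_S$, for a morphism $f:X\to S$ of finite type to a regular scheme. An excellent scheme does not come with such a morphism.

\begin{recall}[Earlier duality theorems]
The object $f^!\one_S$ is known to be dualizing in the following cases:
\begin{enumerate}
\item over a field of characteristic zero (\cite{Ayo});
\item over a field of characteristic $p$, after inverting $p$ (\cite{CD2}, \cite{BD}, \cite{EK});
\item with rational coefficients, for schemes of finite type over an excellent scheme of dimension at most two (\cite[\S4.4]{CD}, \cite{DFJK}).
\end{enumerate}
\end{recall}

\subsubsection{}
Algebraic $G$-theory suggests that the base should be unnecessary here too. Jin represented it by a spectrum $\GGL_X$ on every noetherian scheme $X$, and proved that these spectra are compatible with $f^!$ (\cite{Jin}). Dahlhausen, Hekking and Wolters showed that $\GGL_X$ is a dualizing $\KGL$-module when $X$ is quasi-excellent of characteristic zero (\cite{DHW}). The purpose of this paper is to prove motivic analogues of Gabber's theorem in all characteristics, including mixed characteristic.

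Fix a set $P$ of primes and put $\Lambda=\mathbb{Z}[P^{-1}]$. Call a noetherian scheme of finite dimension \emph{admissible} if it is quasi-excellent and every prime outside $P$ is invertible on it. For $\Lambda=\mathbb{Q}$ the second condition is empty. In Section~\ref{sec:bidual} we prove:

\begin{theorem}[see Corollary~\ref{cor:G}]\label{intro:G}
On every admissible scheme $X$, the spectrum $\GGL_X[P^{-1}]$ is a constructible and dualizing $\KGL[P^{-1}]$-module. In particular, its graded endomorphism ring is $KH_*(X)\otimes\Lambda$.
\end{theorem}

\subsubsection{}
For other theories there is no such candidate, and the dualizing object has to be constructed. This is done in Section~\ref{sec:exist}. The first result applies to the sphere spectrum itself.

\begin{theorem}[see Theorem~\ref{thm:local} and Corollary~\ref{cor:torsor}]\label{intro:local}
Let $X$ be an admissible scheme.
\begin{enumerate}
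\item An object $K$ of $\SH(X)[P^{-1}]$ is dualizing if and only if $w^!K$ is invertible for every morphism of finite type $w:W\to X$ with $W$ regular.
\item Dualizing objects exist Nisnevich locally on $X$, and they form a torsor under the Picard stack. In particular, they exist if $X$ is henselian local.
\end{enumerate}
The same holds for modules over any cellular commutative motivic ring spectrum over $\mathbb{Z}$.
\end{theorem}

For motivic cohomology the torsor can be trivialized.

\begin{theorem}[see Theorem~\ref{thm:HZ}]\label{intro:HZ}
Let $X$ be an excellent admissible scheme with a dimension function $\delta$. There is a canonical dualizing $\mathbf{H}\Lambda$-module $\omega_X$. Its formation commutes with $f^!$. If $X$ is regular and connected, and $\delta$ takes the value $d$ at its generic point, then $\omega_X=\one_X(d)[2d]$.
\end{theorem}

This defines Borel--Moore motivic homology, with localization and duality, on all such schemes. For schemes of finite type over a base, see \cite{Tay} on the relation of that theory with cycle complexes and $G$-theory. Comparing Theorems~\ref{intro:G} and~\ref{intro:HZ} gives a twisted form of the singular Riemann--Roch isomorphism that needs no base (Corollary~\ref{cor:RR}).

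\subsubsection{}
The proofs rest on Gabber's uniformization theorem, on Popescu's theorem, and on absolute purity away from the characteristic, recently proved by Jin (\cite{Jin2}). For $\KGL$, and for rational motivic cohomology, purity was already known (\cite{CD}).

Several ideas come from elsewhere. The induction on codimension in Proposition~\ref{prop:vanish} is adapted from an argument of Gabber, used in \cite[\S4.2]{CD} to prove finiteness with rational coefficients. We put it in a form that also gives biduality. Theorem~\ref{intro:local}(2) is an analogue of Hinich's theorem on coherent dualizing complexes (\cite{Hin}), and it too descends an object from a completed local ring by approximation. The difficulty is that approximation uses non-flat base changes, which need not preserve dualizing objects. We deal with it by testing duality on a single regular scheme $w:W\to X$, and by finding a class of objects on which $w^!$ commutes with these base changes.

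\subsubsection{}
Two questions are not settled here. First, I was not able to avoid inverting the residue characteristics, even over a finite field. Second, for the sphere spectrum and for $\mathbf{MGL}$ only local existence is proved.

\subsubsection*{\bf Notations and Conventions}
\begin{enumerate}
\item Schemes are separated, noetherian and of finite dimension. Valuation rings occur only as points of the cdh topology.
\item The functors $f_*$, $f_!$ and $f^!$ are used only for morphisms of finite type. Smooth and \'etale morphisms are of finite type. A \emph{regular morphism} is a flat morphism with geometrically regular fibers.
\item We write $M|_Y$ for the inverse image of $M$ on $Y$, and $M\langle n\rangle$ for $M(n)[2n]$.
\end{enumerate}

\section{Finiteness and biduality}\label{sec:bidual}

In this section we show that an object is dualizing as soon as its exceptional inverse images on regular schemes are invertible, and we apply this to $G$-theory.

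\subsection{Coefficients and covers}

\subsubsection{}
Fix a commutative algebra $E$ in $\SH(\Spec\mathbb{Z})[P^{-1}]$. Let $\T(X)$ be the stable $\infty$-category of $E|_X$-modules, and let $\one_X$ be its unit. We assume that $E$ satisfies \emph{absolute purity} on admissible schemes: for a closed immersion $i$ between regular admissible schemes, the purity map identifies $i^!\one$ with the inverse of the Thom object of the normal bundle. It follows that $f^!\one$ is invertible for every morphism of finite type between regular admissible schemes.

By the main theorem of \cite{Jin2} and its corollary, the assumption holds whenever $E$ is cellular. This includes $\one[P^{-1}]$, $\mathbf{MGL}[P^{-1}]$, $\KGL[P^{-1}]$ and Spitzweck's spectrum $\mathbf{H}\Lambda$ (\cite{Spi}).

\begin{recall}\label{recall:six}
We use the six operations on $\T$ (\cite{Ayo}, \cite{CD}, and \cite{Hoy2} for the $\infty$-categorical form), Nisnevich descent for $\T$, and the following facts.
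\begin{enumerate}
\item\label{it:cons} (constructible objects) The compact objects of $\T(X)$ are called constructible and form a subcategory $\T^c(X)$. They are preserved by $f^*$, $f_!$ and $\otimes$, and constructibility is Zariski local. As a thick subcategory, $\T^c(X)$ is generated by the objects $f_\#\one(n)$ with $f$ smooth. It is also generated by the objects $q_*\one(n)$ with $q$ proper. The functors $f_*$ and $f^!$ preserve colimits. (\cite[\S4.2]{CD})
\item\label{it:cont} (continuity) If $X=\lim X_\alpha$ is a cofiltered limit with affine transition maps, then $\T^c(X)=\operatorname{colim}\T^c(X_\alpha)$. (\cite[\S4.3]{CD}, \cite[Appendix C]{Hoy})
\item\label{it:reg} (regular base change) Inverse image along a regular morphism commutes with $f_*$, with $f^!$, and with $\iHom(M,-)$ for $M$ constructible. For $f_*$ this follows from Popescu's theorem (\cite{Pop}), smooth base change and continuity (\cite[\S4.3]{CD}). The case of $f^!$ follows by localization and smooth purity, and the last case from $\iHom(f_\#\one,-)=f_*f^*$.
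\item\label{it:top} (inseparable extensions) A finite purely inseparable extension of fields whose characteristic is in $P$ induces an equivalence on $\T$. (\cite{EK})
\item\label{it:tr} (transfers) Let $f:\Spec F'\to\Spec F$ be finite separable and let $a\in GW(F')$. The composite $\one\to f_*\one\xrightarrow{a}f_*\one\simeq f_\#\one\to\one$ is multiplication by the transfer $\operatorname{Tr}_{F'/F}(a)\in GW(F)$. (\cite[Theorem 1.9 and \S5]{Hoy})
\end{enumerate}
\end{recall}

\begin{recall}[Uniformization]\label{recall:unif}
Let $X$ be an integral quasi-excellent scheme.
\begin{enumerate}
\item There are an alteration $p:Y\to X$, a Nisnevich cover $V\to Y$, and an $X$-morphism $V\to W$. Here $W$ is regular and of finite type over $X$, and each of its components is dominant and generically finite over $X$. If $\ell$ is a prime invertible on $X$, the degree of $p$ can be chosen prime to $\ell$. (Gabber, \cite[Exp.~VII, 1.1 and Exp.~IX, 1.1]{ILO}, with the standard form of coverings in \cite[Exp.~II, \S3.2]{ILO})
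\item If $X$ is a $\mathbb{Q}$-scheme, then the blow-up of some nonzero ideal is regular. (Temkin, \cite{Tem})
\end{enumerate}
\end{recall}

\subsubsection{}\label{par:cases}
If $2\in P$, then $E=E^+\times E^-$ and $\T$ splits accordingly (see \cite{DFJK}). Over a field $F$, the ring $GW(F)$ acts on $E^+$ through the rank, and on $E^-$ through the Witt ring with $2$ inverted. The latter ring is zero for a finite field, so $E^-$ vanishes on every scheme without points of characteristic zero.

All our statements can be checked on the two factors separately. We may therefore assume that we are in one of three cases:
\[
\text{(a) } 2\notin P;\qquad \text{(b) } 2\in P,\ E=E^+;\qquad \text{(c) } 2\in P,\ E=E^-.
\]

In cases (a) and (b), a \emph{cover} is a Nisnevich cover. In case (c), a \emph{cover} of $Y$ is a Nisnevich cover of an open subscheme $Y_0$ containing all points of characteristic zero; restriction from $Y$ to $Y_0$ is then an equivalence on $\T$. In all cases covers are stable under base change, and inverse image along a cover detects isomorphisms and invertible objects.

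For $X$ reduced and admissible, let $\mathcal{C}(X)$ be the category of reduced $X$-schemes of finite type whose generic points all lie over generic points of $X$, with finite residue extension. For a morphism $f:Y'\to Y$ in $\mathcal{C}(X)$, the dimension inequality gives
\begin{equation}\label{eq:dim}
\dim\mathcal{O}_{Y',y}\le\dim\mathcal{O}_{Y,f(y)}\qquad(y\in Y').
\end{equation}
In particular, the objects of $\mathcal{C}(X)$ have dimension at most $\dim X$.

\begin{lemma}\label{lem:cover}
For $X$ reduced and admissible, there is a commutative square in $\mathcal{C}(X)$
\begin{equation}\label{eq:square}
\begin{gathered}
\xymatrix@=16pt{V\ar[r]^-{h}\ar[d]_-{e}&W\ar[d]^-{w}\\ Y\ar[r]^-{p}&X}
\end{gathered}
\end{equation}
in which $p$ is proper, $e$ is a cover, $W$ is regular, and the unit $\one\to p_*\one$ is a split monomorphism over a dense open subscheme of $X$.
\end{lemma}

\begin{proof}
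Taking a disjoint union over the irreducible components, we may assume that $X$ is integral, with function field $F$. By continuity it suffices to split the unit over $F$.

Suppose we are in case (c). If $F$ has positive characteristic, take $Y=X$ and $V=W=\emptyset$. Otherwise extend a resolution of $X_{\mathbb{Q}}$ to a blow-up $Y\to X$. Let $V=W$ be the regular locus of $Y$, which is open.

In cases (a) and (b), choose a square as in Recall~\ref{recall:unif}(1). For each prime $\ell\notin P$ dividing its degree, choose another one of degree prime to $\ell$. Take the disjoint union of these squares. By Recall~\ref{recall:six}\eqref{it:top} we may replace the generic fibers by their maximal separable subextensions $F_i/F$. Their degrees $d_i$ generate the unit ideal of $\Lambda$. In case (b), Recall~\ref{recall:six}\eqref{it:tr} now gives the splitting.

In case (a) we must show that the ideal $I$ of $GW(F)\otimes\Lambda$ generated by the transfers from the $F_i$ is the unit ideal. Let $\mathsf{h}$ be the hyperbolic plane. Then $\mathsf{h}\cdot\operatorname{Tr}_{F_i/F}(1)=d_i\mathsf{h}$, so $\mathsf{h}\in I$. Some $d_i$ is odd, and for that $i$ Scharlau's formula exhibits $1+\frac{d_i-1}{2}\mathsf{h}$ as the transfer of a form of rank one. Hence $1\in I$.
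\end{proof}

\subsection{A vanishing criterion}

\subsubsection{}
Let $\mathcal{Q}$ denote either the homotopy category of $\T$, or its Verdier quotient by $\T^c$. In both cases we have the functors $f^*$, and their right adjoints $f_*$ for $f$ proper. If $i:Z\to Y$ is a closed immersion and $A\in\mathcal{Q}(Y)$ vanishes outside $Z$, then $A\simeq i_*i^*A$.

\begin{proposition}\label{prop:vanish}
Let $X$ be reduced and admissible. Suppose given objects $A_Y\in\mathcal{Q}(Y)$ for $Y\in\mathcal{C}(X)$, and maps $a_f:f^*A_Y\to A_{Y'}$ for $f:Y'\to Y$ that are compatible with composition. Assume that:
\begin{enumerate}
\item $a_f$ is an isomorphism if $f$ is \'etale;
\item $A_Y=0$ if $Y$ is regular;
\item if $p:Y'\to Y$ is proper and $\one\to p_*\one$ splits over a dense open subscheme, then $A_Y\to p_*A_{Y'}$ is a split monomorphism.
\end{enumerate}
Then $A_Y=0$ for all $Y$.
\end{proposition}

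\begin{proof}
Say that a closed subset has codimension $\ge c$ if the local rings of the ambient scheme at all its points have dimension $\ge c$. We show by induction on $c$ that every $A_Y$ vanishes outside a closed subset of codimension $\ge c$. This is trivial for $c=0$, and it gives the result for $c>\dim X$.

Assume the claim for $c$, and let $Y\in\mathcal{C}(X)$. Lemma~\ref{lem:cover}, applied to $Y$, gives $p:Y'\to Y$, $e:V\to Y'$, $w:W\to Y$ and $h:V\to W$. Let $i:Z\to Y'$ be a reduced closed subscheme of codimension $\ge c$ outside which $A_{Y'}$ vanishes. In case (c) we discard the components of $Z$ of positive characteristic.

The cover $e$ has a section over a dense open subscheme $Z^0$ of $Z$. The set $Z\setminus Z^0$ has codimension $\ge c+1$ in $Y'$. By~\eqref{eq:dim}, its image is a closed subset of codimension $\ge c+1$ in $Y$. After removing this image from $Y$, we may assume that $i=e\circ s$ for some $s:Z\to V$. It remains to show that $A_Y=0$.

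The split monomorphism $A_Y\to p_*A_{Y'}\simeq p_*i_*i^*A_{Y'}$ is adjoint to $i^*a_p=s^*e^*a_p$. Now $a_e$ is an isomorphism, and
\[
a_e\circ e^*a_p=a_h\circ h^*a_w
\]
factors through $h^*A_W=0$. So the split monomorphism is zero, and $A_Y=0$.
\end{proof}

\begin{proposition}\label{prop:finite}
On admissible schemes, the functors $f_*$, $f^!$ and $\iHom$ preserve constructible objects.
\end{proposition}

\begin{proof}
We first show that $j_*\one$ is constructible for every open immersion $j:U\to X$, by induction on $\dim X$. We may assume that $X$ is reduced and that $U$ is dense. The induction hypothesis has the following consequence:
\begin{itemize}
\item[$(*)$] if $Y\in\mathcal{C}(X)$ and $s:S\to Y$ is an immersion with nowhere dense image, then $s_*\one$ is constructible.
\end{itemize}
Apply Proposition~\ref{prop:vanish} with $\mathcal{Q}=\T/\T^c$ and $A_Y=j_{Y*}\one$, where $j_Y:U_Y\to Y$ is the base change of $j$. The $a_f$ are the base change maps, and condition (1) is smooth base change.

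For (2), stratify $Y\setminus U_Y$ by connected regular subschemes $s:S\to Y$ with trivial normal bundles. The fiber of $\one\to j_{Y*}\one$ is an iterated extension of the objects $s_*s^!\one$. These are constructible by absolute purity and $(*)$.

For (3), let $k:O\to U_Y$ be a dense open subscheme over which $\one\to p_*\one$ splits. The map $A_Y\to p_*A_{Y'}$ is $j_{Y*}(\one\to p_*\one)$. By $(*)$ on $Y$ and on $Y'$, it is isomorphic in $\mathcal{Q}(Y)$ to $j_{Y*}k_!k^*(\one\to p_*\one)$, which is split. Thus $j_*\one$ is constructible.

Now let $f$ be arbitrary and let $q$ be proper. Write $fq=\bar q j$ with $\bar q$ proper and $j$ an open immersion. Then $f_*q_*\one=\bar q_*j_*\one$ is constructible, so $f_*$ preserves constructible objects by Recall~\ref{recall:six}\eqref{it:cons}.

The assertion for $f^!$ is local. It follows from localization for closed immersions, and from purity for smooth morphisms. Finally, $\iHom(f_\#\one,N)=f_*f^*N$ for $f$ smooth.
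\end{proof}

\subsection{$G$-theory as a dualizing object}

\begin{definition}
Let $X$ be admissible and let $K\in\T(X)$. Put $D_K=\iHom(-,K)$.
\begin{enumerate}
\item $K$ is \emph{dualizing} if it is constructible and $M\to D_KD_KM$ is an isomorphism for every constructible $M$.
\item $K$ is \emph{potentially dualizing} if $w^!K$ is invertible for every morphism of finite type $w:W\to X$ with $W$ regular.
\end{enumerate}
\end{definition}

The second term is borrowed from \cite[Exp.~XVII]{ILO}, where it names a related notion. Being potentially dualizing is a Nisnevich local condition, and it is preserved by $f^!$.

\begin{theorem}\label{thm:bidual}
A potentially dualizing object on an admissible scheme is dualizing.
\end{theorem}

\begin{proof}
Stratify $X$ by regular subschemes $s:S\to X$. Then $K$ is an iterated extension of the objects $s_*s^!K$, so it is constructible by Proposition~\ref{prop:finite}.

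For $f:Y\to X$ of finite type, put $K_Y=f^!K$, and let $\Phi_Y(M)$ be the cofiber of $M\to D_{K_Y}D_{K_Y}M$. For $p:Y'\to Y$ proper we have $D_{K_Y}p_*\simeq p_*D_{K_{Y'}}$, and therefore
\begin{equation}\label{eq:Phi}
\Phi_Yp_*\simeq p_*\Phi_{Y'}.
\end{equation}
By Recall~\ref{recall:six}\eqref{it:cons} it suffices to show that $\Phi_X(\one)=0$ for all pairs $(X,K)$. We argue by induction on $\dim X$, and we may assume that $X$ is reduced.

Apply Proposition~\ref{prop:vanish} with $\mathcal{Q}=\T$ and
\[
A_Y=\Phi_Y(\one)=\operatorname{cofib}\big(\one\to\iHom(K_Y,K_Y)\big).
\]
For $f:Y'\to Y$, the functor $f^!$ is lax $\T(Y)$-linear, being right adjoint to the linear functor $f_!$. It therefore induces a map of algebras
\[
f^*\iHom(K_Y,K_Y)\to\iHom(K_{Y'},K_{Y'}),
\]
compatibly with composition. Passing to the cofibers of the units gives $a_f$.

Condition (1) holds because $f^!=f^*$ commutes with $\iHom$ for $f$ \'etale. Condition (2) holds because $K_Y$ is invertible for $Y$ regular.

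For (3), the isomorphism~\eqref{eq:Phi} identifies $A_Y\to p_*A_{Y'}$ with $\Phi_Y(\one\to p_*\one)$. Indeed, both maps are induced by composition with the counit $p_*p^!K_Y\to K_Y$. Let $k:O\to Y$ be a dense open subscheme over which $\one\to p_*\one$ splits. By induction and~\eqref{eq:Phi}, the functor $\Phi_Y$ kills the direct images of the units of $Y\setminus O$ and of $Y'\setminus p^{-1}(O)$. Our map is thus isomorphic to $\Phi_Yk_!k^*(\one\to p_*\one)$, which is split.
\end{proof}

\begin{corollary}\label{cor:G}
Let $X$ be admissible and let $E=\KGL[P^{-1}]$. Then $\GGL_X[P^{-1}]$ is dualizing in $\T(X)$. In particular,
\[
\Hom_{\T(X)}\big(\GGL_X[P^{-1}][n],\GGL_X[P^{-1}]\big)\simeq KH_n(X)\otimes\Lambda .
\]
\end{corollary}

\begin{proof}
The action of perfect complexes on coherent complexes makes $\GGL_X$ a $\KGL$-module (see \cite[Remark 2.2]{DHW}). Let $w:W\to X$ be of finite type. Jin constructs an isomorphism $\GGL_W\simeq w^!\GGL_X$ from proper direct images and restrictions to open subschemes (\cite[\S3.1]{Jin}). These operations are linear over perfect complexes, so it is an isomorphism of $\KGL$-modules.

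If $W$ is regular, then $\GGL_W=\KGL_W$. Since $w^!$ commutes with inverting $P$, the module $\GGL_X[P^{-1}]$ is potentially dualizing, and Theorem~\ref{thm:bidual} applies. The last assertion is biduality for $\one_X$, together with the fact that $\KGL$ represents $KH$.
\end{proof}

\subsubsection{}
We will also need the usual uniqueness statement. Its proof is that of \cite[Exp.~I]{SGA5}.

\begin{lemma}\label{lem:unique}
If $K$ and $K'$ are dualizing on an admissible scheme $X$, then $K'\simeq N\otimes K$ with $N$ invertible.
\end{lemma}

\begin{proof}
Put $L=D_KK'$, so that $K'=D_KL$. For $M$ constructible we have $D_{K'}M=D_K(M\otimes L)$, and so $D_KD_{K'}M=M\otimes L$. The functor $D_KD_{K'}$ is an autoequivalence of $\T^c(X)$. Hence $L$ is invertible, and $K'=L^{-1}\otimes K$.
\end{proof}

\section{Existence of dualizing objects}\label{sec:exist}

In this section we first reduce the condition of being dualizing to a single test. We then construct dualizing objects locally by approximation, and glue them in the case of motivic cohomology.

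\subsection{Testing on one regular scheme}

\begin{definition}
A \emph{test square} for an admissible scheme $X$ is a commutative square~\eqref{eq:square} of $X$-schemes of finite type such that:
\begin{enumerate}
\item $p$ is proper, $e$ is a cover and $W$ is regular;
\item $\one_X$ lies in the thick subcategory generated by $p_*\T^c(Y)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:test}
Every admissible scheme $X$ has a test square. Given a test square and any morphism $X'\to X$, an object $N\in\T(X')$ is invertible as soon as its inverse image on $W\times_XX'$ is invertible.
\end{lemma}

\begin{proof}
For existence we use noetherian induction, and we may assume that $X$ is reduced. Take the square of Lemma~\ref{lem:cover}, with a splitting over a dense open subscheme $k:O\to X$. Then $k_!\one$ is a retract of $k_!k^*p_*\one=p_*p^*k_!\one$. The disjoint union of this square with a test square for $X\setminus O$ is a test square for $X$.

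Now let $p':Y'\to X'$ be the base change of $p$. By proper base change, $\one_{X'}$ lies in the thick subcategory generated by $p'_*\T(Y')$. By the projection formula, $p'^*$ is therefore conservative. The object $p'^*N$ is invertible, because it becomes so on a cover.

We conclude by a standard descendability argument (compare \cite[\S3]{Mat}). Consider the objects $M$ for which
\[
\iHom(N,M)\otimes M'\to\iHom(N,M\otimes M')
\]
is an isomorphism for all $M'$. They form a thick subcategory. It contains each $M=p'_*M_0$, since both sides are then $p'_*\big((p'^*N)^{-1}\otimes M_0\otimes p'^*M'\big)$. So it contains $\one$, which means that $N$ is dualizable. The evaluation map $N^\vee\otimes N\to\one$ becomes an isomorphism under $p'^*$, and hence is one.
\end{proof}

\subsubsection{}\label{par:approx}
Let $x$ be a point of an admissible scheme $X$, and put $\widehat X=\Spec\widehat{\mathcal{O}}_{X,x}$. We use two properties of $\widehat X$.

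First, by Cohen's theorem there is a closed immersion $i:\widehat X\to S$ into the spectrum of a complete regular local ring. Both schemes are admissible. By absolute purity $i^!\one_S$ is potentially dualizing, and so it is dualizing.

Second, the morphism $\widehat X\to X$ is regular. By Popescu's theorem, $\widehat X=\lim X_\alpha$ with $X_\alpha$ affine and smooth over $X$. The image in $X_\alpha$ of the closed point has residue field $\kappa(x)$. Consequently each $X_\alpha\to X$ has a section over a Nisnevich neighborhood of $x$.

\begin{proposition}\label{prop:criterion}
Fix a test square for $X$. Let $X'\to X$ be a regular morphism with $X'$ admissible, and let $w':W'\to X'$ be the base change of $w$. A constructible object $K\in\T(X')$ is potentially dualizing if $w'^!K$ is invertible.
\end{proposition}

\begin{proof}
Note that $W'$ is regular. Suppose first that $X'$ has a potentially dualizing object $K_0$, and put $N=D_{K_0}K$. Then $N$ is constructible and $K=D_{K_0}N$, so
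\[
w'^!K=\iHom(w'^*N,w'^!K_0).
\]
Biduality on $W'$ gives $w'^*N=\iHom(w'^!K,w'^!K_0)$, which is invertible. By Lemma~\ref{lem:test}, $N$ is invertible. Thus $K=N^{-1}\otimes K_0$ is potentially dualizing.

In general, let $f:Z\to X'$ be of finite type with $Z$ regular. Let $x\in X'$, and let $\widehat X=\lim X_\alpha$ be the completion of $X'$ at $x$, as in~\ref{par:approx}. By regular base change and the first case, $K|_{\widehat X}$ is potentially dualizing. By regular base change again, the constructible object $f^!K$ becomes invertible on the regular scheme $Z\times_{X'}\widehat X$.

By continuity it becomes invertible on some $Z\times_{X'}X_\alpha$. Pulling back along a section, we see that it is invertible over a Nisnevich neighborhood of $x$. As $x$ is arbitrary, $f^!K$ is invertible.
\end{proof}

\subsection{Local existence}

\subsubsection{}
Fix an admissible scheme $X$ and a test square for it. Let $\mathcal{R}$ be the category of admissible schemes $X'$ with a regular morphism to $X$. Its morphisms are \emph{all} $X$-morphisms, which need not be flat. We write $Y',V',W'$ for the base changes of $Y,V,W$ to $X'$, and we keep the letters $p,e,h,w$ for the base changes of the morphisms.

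\begin{definition}
Let $X'\in\mathcal{R}$. A constructible object $N\in\T(Y')$ is \emph{elementary} if
\[
e^*N\simeq L\otimes M|_{V'}
\]
for some invertible $L\in\T(V')$ and some $M\in\T^c(V)$. We denote by $\mathcal{S}(X')$ the thick subcategory of $\T^c(X')$ generated by the objects $p_*N$ with $N$ elementary.
\end{definition}

\begin{lemma}\label{lem:S}
Let $t:X''\to X'$ be a morphism in $\mathcal{R}$, and let $K\in\mathcal{S}(X')$. Then $t^*K\in\mathcal{S}(X'')$, and the exchange map $(w^!K)|_{W''}\to w^!t^*K$ is an isomorphism.
\end{lemma}

\begin{proof}
We may assume that $K=p_*N$ with $N$ elementary. The first assertion is then proper base change.

Let $w_Y:W\times_XY\to Y$ and $w_V:W\times_XV\to V$ be the projections. Proper direct images commute with both kinds of inverse image, compatibly with the exchange maps. So it suffices to show that the exchange map of $w_Y^!$ is an isomorphism on $N$. This can be checked on a cover, where it becomes the exchange map of $w_V^!$ on $L\otimes M|_{V'}$.

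The invertible factor $L$ commutes with all the functors involved, so we are left with $M|_{V'}$. Both $X'$ and $X''$ are regular over $X$. By Recall~\ref{recall:six}\eqref{it:reg} and the transitivity of exchange maps, the map in question is then identified with the identity of the inverse image of $w_V^!M$.
\end{proof}

\begin{lemma}\label{lem:inS}
If $X'\in\mathcal{R}$ and $K\in\T(X')$ is potentially dualizing, then $K\in\mathcal{S}(X')$.
\end{lemma}

\begin{proof}
The unit of $X'$ lies in the thick subcategory generated by the objects $p_*(M|_{Y'})$ with $M\in\T^c(Y)$. Applying $D_K$, we find that $K$ lies in the thick subcategory generated by the objects $p_*N$, where
\[
N=\iHom(M|_{Y'},p^!K).
\]
We show that each such $N$ is elementary. It is constructible by Theorem~\ref{thm:bidual} and Proposition~\ref{prop:finite}. Since $W'$ is regular, $L=w^!K$ is invertible. By regular base change,
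\[
e^*p^!K=h^!L=h^*L\otimes h^!\one_{W'}=h^*L\otimes(h^!\one_W)|_{V'}.
\]
A second application of regular base change gives
\[
e^*N=h^*L\otimes\iHom(e^*M,h^!\one_W)|_{V'}.
\]
The object $\iHom(e^*M,h^!\one_W)$ of $\T(V)$ is constructible by Proposition~\ref{prop:finite}.
\end{proof}

\begin{theorem}\label{thm:local}
Every point $x$ of an admissible scheme $X$ has a Nisnevich neighborhood $X'$ such that $\T(X')$ contains a potentially dualizing, hence dualizing, object.
\end{theorem}

\begin{proof}
Write $\widehat X=\lim X_\alpha$ and $\widehat K=i^!\one_S$ as in~\ref{par:approx}. The schemes $\widehat X$ and $X_\alpha$ belong to $\mathcal{R}$, and $\widehat K\in\mathcal{S}(\widehat X)$ by Lemma~\ref{lem:inS}.

This membership is witnessed by finitely many constructible objects, maps and identities between maps. They describe the elementary objects used, the cones built from them, and a retraction onto $\widehat K$. By continuity these data descend, so $\widehat K$ is the inverse image of some $K_\alpha\in\mathcal{S}(X_\alpha)$. For $\beta\ge\alpha$ put $K_\beta=K_\alpha|_{X_\beta}$.

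By Lemma~\ref{lem:S}, the constructible object $w^!K_\alpha$ pulls back to $w^!K_\beta$ for each $\beta$, and to the invertible object $w^!\widehat K$ in the limit. By continuity we may increase $\alpha$ so that $w^!K_\alpha$ is invertible.

Let $X'$ be a Nisnevich neighborhood of $x$ with an $X$-morphism $s:X'\to X_\alpha$, and put $K=s^*K_\alpha$. By Lemma~\ref{lem:S} applied to $s$, the object $w^!K$ is an inverse image of $w^!K_\alpha$, so it is invertible. Proposition~\ref{prop:criterion} shows that $K$ is potentially dualizing.
\end{proof}

\begin{corollary}\label{cor:torsor}
Let $X$ be admissible.
\begin{enumerate}
\item An object of $\T(X)$ is dualizing if and only if it is potentially dualizing.
\item Dualizing objects are preserved by $f^!$, and by inverse image along regular morphisms of admissible schemes.
\item On the small Nisnevich site of $X$, the dualizing objects form a torsor under the stack of invertible objects.
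\end{enumerate}
\end{corollary}

\begin{proof}
Let $K$ be dualizing and let $g:X'\to X$ be \'etale. A constructible object $M$ on $X'$ is a retract of $g^*g_!M$, because the diagonal of $g$ is open and closed. Since $g^*$ commutes with $\iHom$, it follows that $g^*K$ is dualizing. By Theorem~\ref{thm:local} and Lemma~\ref{lem:unique}, $K$ is therefore Nisnevich locally an invertible twist of a potentially dualizing object. With Theorem~\ref{thm:bidual}, this proves (1).

Assertion (2) follows from (1), regular base change and Proposition~\ref{prop:criterion}. Assertion (3) follows from (1), Theorem~\ref{thm:local}, Lemma~\ref{lem:unique} and the isomorphism $\iHom(K,K)\simeq\one$.
\end{proof}

\subsection{The dualizing motive}

From now on $E=\mathbf{H}\Lambda$. It is oriented, so we are in case (a) or (b) of~\ref{par:cases}, and covers are Nisnevich covers.

\begin{recall}\label{recall:H}
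We use the following properties of motivic cohomology.
\begin{enumerate}
\item\label{it:w0} For every scheme $Y$, the endomorphism complex of $\one_Y$ is $R\Gamma_{\mathrm{cdh}}(Y,\Lambda)$ (\cite{BEM}). In particular, the automorphism space of $\one_Y$ is the discrete group of locally constant functions $Y\to\Lambda^\times$.
\item\label{it:neg} Over a field, $\Hom(\one(m),\one(n)[r])=0$ for $m>n$ and all $r$.
\item\label{it:fund} Let $g:W'\to W$ be a smoothable morphism of regular admissible schemes, of virtual relative dimension $r$. It has a fundamental class $\eta_g:\one\langle r\rangle\to g^!\one$, which is an isomorphism by absolute purity. These classes are compatible with composition in the homotopy category. For $g$ \'etale, $\eta_g$ is the canonical identification. (\cite{DJK})
\end{enumerate}
\end{recall}

\subsubsection{}
A \emph{pseudo-torsor} on $X$ will mean a Nisnevich sheaf of sets $F$ on the $X$-schemes of finite type, with an action of the constant sheaf $\Lambda^\times$ that is simply transitive on each nonempty $F(Y)$.

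\begin{lemma}\label{lem:pseudo}
Let $F$ be a pseudo-torsor on $X$, and let $p:Y\to X$ be proper. Assume that:
\begin{enumerate}
\item $F$ has sections Nisnevich locally on $Y$;
\item $F$ satisfies descent along every \'etale base change of $p$;
\item every point of $X$ lies on a locally closed subscheme $S$ with $F(S)\neq\emptyset$.
\end{enumerate}
Then $F$ has sections Nisnevich locally on $X$.
\end{lemma}

\begin{proof}
By (1), the restriction of $F$ to $Y$-schemes is given by a locally constant \'etale sheaf on $Y$. Let $x\in X$. By (3), this sheaf has a section on the fiber $Y_x$ whose two inverse images on $(Y\times_XY)_x$ agree.

We apply proper base change for sheaves of sets over the henselization of $X$ at $x$ (\cite[Exp.~XII, \S5]{SGA4}). It shows that the section extends over the henselization, and that the two inverse images of the extension still agree. Both statements spread out to a Nisnevich neighborhood of $x$. There the section descends by (2).
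\end{proof}

\begin{lemma}\label{lem:pointwise}
Let $N\in\T(X)$ be invertible, and suppose that $N|_x\simeq\one$ for every point $x$. Then $N\simeq\one$ Nisnevich locally on $X$.
\end{lemma}

\begin{proof}
For $M\in\T(X)$, let $\rho(M)$ be the cdh sheaf that sends an $X$-scheme $Y$ of finite type to the mapping spectrum from $\one_Y$ to $M|_Y$. Let $R$ be a henselian valuation ring over $X$, with residue field $k$. Consider the map of stalks
\begin{equation}\label{eq:stalk}
\rho(M)_R\to\rho(M)_k .
\end{equation}

Suppose that $M=i_*\one$ for a closed immersion $i:Z\to X$. A nonzero reduced quotient of $R$ is again a henselian valuation ring. So by Recall~\ref{recall:H}\eqref{it:w0}, both stalks are $\Lambda$ if the closed point maps to $Z$, and both are zero otherwise. Hence~\eqref{eq:stalk} is an isomorphism on the thick subcategory generated by these objects. By continuity, $N$ is trivial on the strata of a finite stratification of $X$, so this subcategory contains $N$ and $N^{-1}$.

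A trivialization of $N$ over $k$ and its inverse thus lift to elements of $\pi_0\rho(N)_R$ and $\pi_0\rho(N^{-1})_R$ whose product is $1$. Henselian valuation rings form a conservative family of points of the cdh topology (\cite{GK}). Therefore $N$ is trivial on a cdh cover of $X$.

This cover is refined by a Nisnevich cover of a proper cdh cover $Y\to X$ (\cite[Proposition 5.9]{SV}, whose proof applies over any noetherian base). The trivializations of $N$ form a pseudo-torsor satisfying cdh descent, and Lemma~\ref{lem:pseudo} applies to it.
\end{proof}

\subsubsection{}\label{par:functions}
We will twice use the following observation. A function on the points of an admissible scheme $Y$ is locally constant if it becomes locally constant on every regular $Y$-scheme of finite type.

Indeed, let $y'$ be an immediate specialization of $y$. The normalization of the closure of $y$ is finite over $Y$. Its regular locus is open and connected, and contains a point over $y'$. So the function is invariant under specialization, and hence locally constant.

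\subsubsection{}\label{par:type}
Let $X$ be excellent and admissible, with a dimension function $\delta$. For $f:Y\to X$ of finite type, the formula
\[
\delta(y)=\delta(f(y))+\operatorname{trdeg}\big(\kappa(y)/\kappa(f(y))\big)
\]
defines a dimension function on $Y$. If $W$ is regular and of finite type over $X$, then $d_W(y)=\delta(y)+\dim\mathcal{O}_{W,y}$ is locally constant. A morphism $W'\to W$ between such schemes has virtual relative dimension $d_{W'}-d_W$.

For $x\in X$, let $x^!K$ be the restriction to $x$ of $i^!K$, where $i$ is the inclusion of the closure of $x$. Let $\epsilon:X\to\mathbb{Z}$ be any function. We say that a dualizing object $K$ has \emph{type} $\epsilon$ if
\[
x^!K\simeq\one\langle\epsilon(x)\rangle\qquad\text{for all }x\in X.
\]
In that case $f^!K$ has type $\epsilon$ too, where $\epsilon$ is extended to $Y$ by the same formula as $\delta$. To see this, apply Recall~\ref{recall:H}\eqref{it:fund} to small regular affine open subschemes of the closures of $y$ and $f(y)$. For $w:W\to X$ with $W$ regular, purity then shows that the invertible object $w^!K$ satisfies
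\begin{equation}\label{eq:fibers}
(w^!K)|_y\simeq\one\langle\epsilon(y)+\dim\mathcal{O}_{W,y}\rangle\qquad(y\in W).
\end{equation}

\begin{lemma}\label{lem:type}
Dualizing objects of type $\delta$ exist Nisnevich locally on $X$.
\end{lemma}

\begin{proof}
Choose a stratification of $X$ by regular affine subschemes, and add the strata to the scheme $W$ of a test square as extra components. Now run the proof of Theorem~\ref{thm:local}. On the base changes of the extra components, $w^!\widehat K$ has the form $\one\langle r\rangle$ with $r$ locally constant, by Recall~\ref{recall:H}\eqref{it:fund}. By continuity we can arrange the same for $w^!K_\alpha$, and hence for $w^!K$. So the resulting object $K$ has type $\epsilon$ for some function $\epsilon$.

It suffices to show that $\epsilon-\delta$ is locally constant, since we can then twist $K$. By~\ref{par:functions} and~\eqref{eq:fibers}, this follows from the next claim: if $L$ is invertible and $L|_y\simeq\one\langle m(y)\rangle$ for all $y$, then $m$ is locally constant.

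By normalizing as in~\ref{par:functions}, we reduce the claim to the spectrum of a discrete valuation ring, with closed point $i$ and generic point $j$. Suppose that it fails there. After twisting $L$, and inverting it if necessary, we have $j^*L\simeq\one$ and $i^*L\simeq\one\langle m\rangle$ with $m>0$. Consider the triangle
\[
i^!L\to i^*L\to i^*j_*\one .
\]
By purity the first term is $\one\langle m-1\rangle$, and the last term is built from $\one$ and $\one(-1)[-1]$. By Recall~\ref{recall:H}\eqref{it:neg}, neither receives a nonzero map from $\one\langle m\rangle$. So the identity of $i^*L$ is zero, which is absurd.
\end{proof}

\begin{definition}
Let $K\in\T(X)$ be dualizing of type $\delta$. An \emph{orientation} of $K$ is a family of isomorphisms in the homotopy category
\[
\theta_W:\one_W\langle d_W\rangle\xrightarrow{\ \sim\ }w^!K,
\]
indexed by the morphisms of finite type $w:W\to X$ with $W$ regular and affine. We require that $\theta_{W'}=g^!\theta_W\circ\eta_g\langle d_W\rangle$ for every $X$-morphism $g:W'\to W$.
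\end{definition}

\begin{lemma}\label{lem:orient}
Let $K$ be dualizing of type $\delta$. For $f:Y\to X$ of finite type, let $\Or_K(Y)$ be the set of orientations of $f^!K$. Then $\Or_K$ is a pseudo-torsor, and it has sections Nisnevich locally on $X$.
\end{lemma}

\begin{proof}
If $W$ is regular and affine, the transitivity of fundamental classes identifies $\Or_K(W)$ with the set of all isomorphisms $\one\langle d_W\rangle\simeq w^!K$. By~\eqref{eq:fibers} and Lemma~\ref{lem:pointwise}, these form a Nisnevich torsor under $\Lambda^\times$ on $W$. A scheme \'etale over a regular scheme is regular, so $\Or_K$ is a Nisnevich sheaf.

Two orientations over $Y$ differ by a compatible family of locally constant $\Lambda^\times$-valued functions on the regular affine $Y$-schemes. Such a family comes from a function on the points of $Y$: its value at $y$ is read off on a regular affine open subscheme of the closure of $y$. This function is locally constant by~\ref{par:functions}. Thus $\Or_K$ is a pseudo-torsor.

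We now apply Lemma~\ref{lem:pseudo} to the morphism $p:Y\to X$ of a test square. It is surjective, since $p^*$ is conservative. Condition (1) holds because a Nisnevich cover of $Y$ maps to a regular $X$-scheme. Condition (3) holds by the definition of type and by continuity.

For (2), let $\theta\in\Or_K(Y)$ have equal inverse images on $Y\times_XY$. Let $W$ be regular and affine over $X$. Nisnevich locally on $W$, choose $\theta_0\in\Or_K(W)$. On $W\times_XY$ the ratio $\theta/\theta_0$ is a locally constant function, and it is constant on the fibers over $W$. Since $p$ is proper and surjective, it descends to a locally constant function on $W$.

Hence there is a unique $\theta_W\in\Or_K(W)$ that agrees with $\theta$ on $W\times_XY$. By uniqueness the $\theta_W$ are compatible, and they form the unique orientation on $X$ inducing $\theta$. The same argument applies after \'etale base change.
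\end{proof}

\begin{theorem}\label{thm:HZ}
Let $X$ be an excellent admissible scheme with a dimension function $\delta$. There is an oriented dualizing $\mathbf{H}\Lambda$-module $\omega_X$ of type $\delta$, unique up to a contractible space of choices. For $f:Y\to X$ of finite type we have $f^!\omega_X\simeq\omega_Y$. If $X$ is regular, then $\omega_X\simeq\one_X\langle d_X\rangle$.
\end{theorem}

\begin{proof}
For $X'$ \'etale over $X$, let $\mathcal{G}(X')$ be the space of pairs $(K,\theta)$, where $K\in\T(X')$ is dualizing of type $\delta$ and $\theta$ is an orientation. This is a Nisnevich sheaf, by descent for $\T$ and Corollary~\ref{cor:torsor}. It is locally nonempty by Lemmas~\ref{lem:type} and~\ref{lem:orient}.

Let $(K,\theta)$ and $(K',\theta')$ be two sections. By Lemma~\ref{lem:unique}, $K'\simeq N\otimes K$ with $N$ invertible. As the types agree, $N$ is trivial at every point. By Lemma~\ref{lem:pointwise} and Recall~\ref{recall:H}\eqref{it:w0}, the sheaf of isomorphisms from $K$ to $K'$ is a discrete $\Lambda^\times$-torsor.

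Transporting $\theta$ defines an equivariant map from this torsor to the torsor $\Or_{K'}$, and such a map is an isomorphism. So the space of isomorphisms from $(K,\theta)$ to $(K',\theta')$ is contractible. Therefore $\mathcal{G}$ is the final sheaf, and $\mathcal{G}(X)$ is contractible.

The last two assertions follow from uniqueness. The object $f^!\omega_X$ inherits an orientation, and for $X$ regular the fundamental classes orient $\one_X\langle d_X\rangle$.
\end{proof}

\subsubsection{}
We can now define Borel--Moore motivic homology by
\[
H^{BM}_{n,m}(X,\Lambda)=\Hom_{\T(X)}\big(\one_X(m)[n],\omega_X\big).
\]
Since $\omega$ commutes with $f^!$, these groups are covariant for proper morphisms and satisfy localization. With rational coefficients they are related to $G$-theory as follows.

\begin{corollary}\label{cor:RR}
Let $X$ be an excellent scheme with a dimension function, and take $\Lambda=\mathbb{Q}$. There is an invertible $\KGL_{\mathbb{Q}}$-module $L$ on $X$ such that, for every $f:Y\to X$ of finite type,
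\[
\GGL_{Y,\mathbb{Q}}\simeq f^*L\otimes_{\mathbf{H}\mathbb{Q}}\omega_Y .
\]
A trivialization of $L$ therefore yields isomorphisms
\[
G_n(Y)_{\mathbb{Q}}\simeq\bigoplus_m H^{BM}_{n+2m,m}(Y,\mathbb{Q})
\]
that commute with proper direct images.
\end{corollary}

\begin{proof}
The spectrum $\KGL_{\mathbb{Q}}$ is a commutative $\mathbf{H}\mathbb{Q}$-algebra with underlying module $\bigoplus_m\mathbf{H}\mathbb{Q}\langle m\rangle$ (\cite[\S14.2]{CD}, \cite{Spi}). The functor $f^!$ commutes with sums and twists, so it commutes with $\KGL_{\mathbb{Q}}\otimes_{\mathbf{H}\mathbb{Q}}-$. Hence $\KGL_{\mathbb{Q}}\otimes_{\mathbf{H}\mathbb{Q}}\omega_X$ is a potentially dualizing $\KGL_{\mathbb{Q}}$-module.

By Theorem~\ref{thm:bidual}, Corollary~\ref{cor:G} and Lemma~\ref{lem:unique}, we get $\GGL_{X,\mathbb{Q}}\simeq L\otimes_{\mathbf{H}\mathbb{Q}}\omega_X$ with $L$ invertible. Applying $f^!$ gives the first isomorphism, and the second follows. On both sides proper direct images are given by the counit $p_*p^!\to1$; for $G$-theory this holds by the construction in \cite[\S3.1]{Jin}.
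\end{proof}

\end{document}
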